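\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\avg}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}

\title{Narrowing the gap between maximum and average independent sets in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that for every $\eps > 0$ and all sufficiently large $d$, there is a $d$-regular triangle-free graph whose independence number is less than $2\ln 2 + \eps$ times the average size of its independent sets. Davies, Jenssen, Perkins, and Roberts conjectured that this ratio is at least $4/3$ for all triangle-free graphs and at least $2 - o(1)$ for those of large minimum degree. The smallest ratio they found, for any degree, was $1.43283\ldots$, whereas $2\ln 2 = 1.38629\ldots$. We determine the effect of large minimum degree on the infimum of the ratio: it has none, under any girth condition. In particular, the second conjecture fails even for regular graphs of arbitrarily large girth. The first conjecture remains open. We prove it for Cohen--Macaulay graphs, for which we show that the infimum lies between $4/3$ and $2\ln 2$.
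\end{abstract}

\section{Introduction}

For a graph $G$ with at least one vertex, the \textit{independence polynomial} of $G$ is $Z_G(x) = \sum_I x^{|I|}$, where the sum is over all independent sets, including the empty set. Its degree is the independence number $\alpha(G)$. In the \textit{hard-core model} at \textit{fugacity} $\lambda > 0$, an independent set $I$ is chosen with probability $\lambda^{|I|}/Z_G(\lambda)$, and its expected size is $\avg_G(\lambda) = \lambda Z_G'(\lambda)/Z_G(\lambda)$. Thus $\avg_G(1)$ is the average size of an independent set. We write
\begin{equation*}
  \rho_\lambda(G) = \frac{\alpha(G)}{\avg_G(\lambda)} \qquad\text{and}\qquad \rho(G) = \rho_1(G).
\end{equation*}

Sharpening a theorem of Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS80}, Shearer~\cite{Sh83} proved that an $n$-vertex triangle-free graph of average degree $d$ has independence number at least $(1 - o(1))n\ln d/d$. This gives the Ramsey bound $R(3,k) \leq (1 + o(1))k^2/\ln k$, which is asymptotically twice the lower bound of Hefty, Horn, King, and Pfender~\cite{HHKP25}. Davies, Jenssen, Perkins, and Roberts~\cite{DJPR18} proved that if the maximum degree is $d$, then even $\avg_G(\lambda)$ is at least $(1 - o(1))n\ln d/d$, for each fixed $\lambda$. Hence any proof that $\rho$ is bounded away from $1$ on triangle-free graphs would improve Shearer's constant. With this aim they conjectured the following (Conjectures~1--3 in~\cite{DJPR18}).

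\begin{conjecture}[\cite{DJPR18}]\label{djpr conj}\leavevmode
  \begin{enumerate}
  \item[(a)] If $G$ is triangle-free, then $\rho(G) \geq 4/3$.
  \item[(b)] If $G$ is triangle-free with minimum degree $d$, then $\rho(G) \geq 2 - o(1)$ as $d\to\infty$.
  \item[(c)] For each $\eps > 0$, there is $\lambda > 0$ such that $\rho_\lambda(G) \geq 2 - \eps$ for all triangle-free $G$.
  \end{enumerate}
\end{conjecture}

Part (a) would reduce the constant in the upper bound on $R(3,k)$ to $3/4$, and each of (b) and (c) would reduce it to $1/2$. Part (b) is discussed in the surveys of Davies and Kang~\cite{DK25} and Morris~\cite{M26}. The smallest ratio found in~\cite{DJPR18} is $197136/137585 = 1.43283\ldots$, for the cyclic graph showing that $R(3,9) \geq 36$, and we know of no later improvement.

In this paper, we lower this value to $2\ln 2$, which is less than half as far from $4/3$, and we show that a minimum degree hypothesis cannot raise it. Both assertions are contained in the following theorem.

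\begin{theorem}\label{headline}
  For every $\eps > 0$ and all sufficiently large $d$, there is a connected $d$-regular triangle-free graph $G$ with $\rho(G) < 2\ln 2 + \eps$.
\end{theorem}

\subsection{Graphs of large degree}

Theorem~\ref{headline} contradicts Conjecture~\ref{djpr conj}(b), but we do not claim the first counterexample. We recall that Zheng et al.~\cite{Z26} refuted (b) with the Cartesian product of $C_5$ and $K_{m,m}$, whose ratio tends to $24/13$, and gave a variant with ratio tending to $32/19$. We quote these results from memory and do not use them. Such products contain many 4-cycles, and both ratios are far above $1.43283$. They therefore leave open whether (b) holds with a smaller constant that still improves on (a), and whether it holds for graphs that are locally trees, as random regular graphs are. The next result resolves both questions.

\begin{theorem}\label{regular thm}
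  Let $H$ be a graph, and let $\lambda, \eps > 0$. There is $d_0$ such that for all integers $d \geq d_0$ and $g \geq 3$, there is a connected $d$-regular graph $G$ of girth at least $\min\{g, \operatorname{girth}(H)\}$ with
  \begin{equation*}
    \rho_\lambda(G) < \rho_\lambda(H) + \eps.
  \end{equation*}
\end{theorem}

Here the girth of a forest is infinite. By Theorem~\ref{regular thm}, for all $d$ and $g$, the infimum of $\rho_\lambda$ over graphs of girth at least $g$ is unchanged if we consider only regular graphs of degree at least $d$. In particular, the optimal constants in parts (a) and (b) of Conjecture~\ref{djpr conj} are equal. Since $\rho(K_2) = 3/2$, we also have the following.

\begin{corollary}\label{girth cor}
  For every $\eps > 0$ and all sufficiently large $d$, there are connected $d$-regular graphs $G$ of arbitrarily large girth with $\rho(G) < 3/2 + \eps$.
\end{corollary}

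Table~\ref{ratio table} compares our bounds with the conjectured ones. For fixed $\eps$, the graphs we construct have independence ratio bounded away from zero as $d\to\infty$, so they give no new bound on $R(3,k)$.

\begin{table}
  \centering
  \def\arraystretch{1.25}
  \begin{tabular}{| c | c | c | c |}
    \hline
    Triangle-free graphs & Conjectured & Proved here & Reference\\
    \hline
    all & $\geq 4/3$ & $\leq 2\ln 2$ & Theorem~\ref{log thm}\\
    \hline
    large degree & $\geq 2$ & $\leq 2\ln 2$ & Theorem~\ref{headline}\\
    \hline
    large degree and girth & $\geq 2$ & $\leq 3/2$ & Corollary~\ref{girth cor}\\
    \hline
    Cohen--Macaulay & $\geq 4/3$ & in $[4/3,\, 2\ln 2]$ & Theorem~\ref{cm thm}\\
    \hline
  \end{tabular}
  \caption{The infimum of $\rho$ over four classes of triangle-free graphs.}
  \label{ratio table}
\end{table}

\subsection{Lowering the ratio}

In view of Theorem~\ref{regular thm}, we may ignore degrees altogether. We prove the following bound for every fugacity.

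\begin{theorem}\label{log thm}
  For all $\lambda, \eps > 0$, there is a triangle-free graph $G$ with
  \begin{equation*}
    \rho_\lambda(G) < (1 + \lambda)\ln\left(1 + \frac{1}{\lambda}\right) + \eps.
  \end{equation*}
\end{theorem}

Theorem~\ref{headline} follows from Theorems~\ref{log thm} and~\ref{regular thm} with $\lambda = 1$ and $g = 4$.

For a fixed graph $H$, the ratio $\rho_\mu(H)$ tends to $1$ as $\mu\to\infty$. It is therefore natural to seek a graph that behaves at fugacity $\lambda$ as $H$ does at a larger fugacity. Replacing every vertex of $H$ by two adjacent twins turns $Z_H(x)$ into $Z_H(2x)$, but it creates triangles. Our main result says that the fugacity can be more than doubled without creating triangles, at the cost of a factor that tends to $1$ as $\lambda\to\infty$.

\begin{theorem}\label{main thm}
  Let $\lambda, \eps > 0$, and let $\mu = \lambda + \sqrt{\lambda^2 + \lambda}$. For every triangle-free graph $H$, there is a triangle-free graph $G$ with
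  \begin{equation*}
    \rho_\lambda(G) < \frac{2 + 2\lambda}{1 + \mu}\,\rho_\mu(H) + \eps.
  \end{equation*}
\end{theorem}

A single application with $H = K_2$ and $\lambda = 1$ gives $\rho(G) < \sqrt 2 + \eps$, which is already less than $1.43283$ for small $\eps$. Repeated applications give Theorem~\ref{log thm}, as follows.

\begin{proof}[Proof of Theorem~\ref{log thm} assuming Theorem~\ref{main thm}]
  Let $\psi(\lambda) = (1 + \lambda)\ln(1 + 1/\lambda)$, and note that $\psi(\lambda) \geq 1$. It suffices to prove for every integer $k\geq 0$ that for all $\lambda,\eps > 0$, some triangle-free graph $G$ satisfies
  \begin{equation}\label{iteration}
    \rho_\lambda(G) < \left(1 + \frac{1}{2^k\lambda}\right)\psi(\lambda) + \eps.
  \end{equation}
  We use induction on $k$. For $k = 0$, take $G = K_2$, for which $\rho_\lambda(G) = 1 + 1/(2\lambda)$.

  Now let $k \geq 1$, and let $\mu$ be as in Theorem~\ref{main thm}. We have $\mu = \sqrt{\lambda}\,(\sqrt\lambda + \sqrt{1 + \lambda})$ and $1 + \mu = \sqrt{1 + \lambda}\,(\sqrt\lambda + \sqrt{1 + \lambda})$, so $1 + 1/\mu = \sqrt{1 + 1/\lambda}$. Therefore
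  \begin{equation*}
    \frac{2 + 2\lambda}{1 + \mu}\,\psi(\mu) = \psi(\lambda).
  \end{equation*}
  Since $\mu \geq 2\lambda$, by induction there is a triangle-free graph $H$ with $\rho_\mu(H) < (1 + 1/(2^k\lambda))\psi(\mu) + \eps/4$. Since $(2 + 2\lambda)/(1 + \mu) \leq 2$, Theorem~\ref{main thm} applied to $H$ with $\eps/2$ gives~\eqref{iteration}.
\end{proof}

We neither prove nor disprove parts (a) and (c) of Conjecture~\ref{djpr conj}, and there is a reason that the graphs above satisfy them. The \textit{independence complex} of $G$ is the simplicial complex whose faces are the independent sets of $G$, and $G$ is \textit{Cohen--Macaulay} if this complex is Cohen--Macaulay over some field (see~\cite{St96}).

\begin{theorem}\label{cm thm}
  For every $\lambda > 0$, the infimum of $\rho_\lambda$ over triangle-free Cohen--Macaulay graphs is at least $(2 + 2\lambda)/(1 + 2\lambda)$ and at most $(1 + \lambda)\ln(1 + 1/\lambda)$.
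\end{theorem}

The lower bound equals $4/3$ when $\lambda = 1$ and tends to $2$ as $\lambda\to 0$, so it gives precisely the constants in (a) and (c). It is possible that the correct constant in (a) is larger.

\begin{question}
  Does every triangle-free graph $G$ satisfy $\rho(G) \geq 2\ln 2$?
\end{question}

\subsection{Outline of the paper}

In Section~\ref{subdivision section} we define a graph $G * F$ from a graph $G$ and an ordered set $F$ of its non-edges, and we give a condition under which it is triangle-free. In Section~\ref{support section} we estimate its independence polynomial. In Section~\ref{linking section} we construct suitable sets $F$, and in Section~\ref{proof section} we prove Theorems~\ref{main thm} and~\ref{regular thm}. These sections are self-contained. We prove Theorem~\ref{cm thm} in Appendix~\ref{cm section}.

\section{Basic properties of ordered subdivisions}\label{subdivision section}

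Throughout Sections~\ref{subdivision section} and~\ref{support section}, $G$ is a graph and $F$ is a linearly ordered set of pairs of distinct non-adjacent vertices of $G$. We write $G + F$ for the graph obtained by adding these pairs as edges.

\begin{definition}\label{subdivision def}
  A \textit{piece} is either a member of $F$ or a singleton $\{v\}$ with $v\in V(G)$. An edge $e$ of $G + F$ \textit{precedes} a piece $p$ if
  \begin{itemize}
  \item $e\in E(G)$, or
  \item $p$ is a singleton, or
  \item $e, p\in F$ and $e$ is strictly earlier than $p$.
  \end{itemize}
  The \textit{ordered subdivision} $G * F$ is the graph whose vertices are the pieces, where distinct pieces $p$ and $q$ are adjacent if some edge $uv$ of $G + F$ with $u\in p$ and $v\in q$ precedes both $p$ and $q$.
\end{definition}

Note that no member of $F$ precedes itself. As an example, if $G$ consists of two disjoint edges $aa'$ and $bb'$ and $F = \{ab\}$, then $G * F$ is a 5-cycle.

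As we check in Appendix~\ref{cm section}, passing from $G$ to $G * F$ amounts to subdividing the members of $F$, in order, as edges of the independence complex. That operation is well known. Gal~\cite{G05} computed its effect on face numbers, Aisbett~\cite{A12} studied sequences of such subdivisions of the boundary of a cross-polytope, and Bayer, Danner, Holleben, Kramer, and Yang~\cite{BDHKY25} described it as an operation on graphs. Our use of it is to choose $F$ so that $G + F$ has no new short cycles and yet has a much smaller independence number than $G$. The first of these properties is needed for the following lemma.

\begin{lemma}\label{triangle-free lemma}
  If $G$ is triangle-free and no cycle of length at most six in $G + F$ contains an edge of $F$, then $G * F$ is triangle-free.
\end{lemma}
\begin{proof}
  Suppose that $p_1, p_2, p_3$ are pairwise adjacent pieces. For each $i$, with indices modulo three, choose an edge $e_i = v_iu_{i+1}$ of $G + F$ with $v_i\in p_i$ and $u_{i+1}\in p_{i+1}$ that precedes both $p_i$ and $p_{i+1}$. Say that $p_i$ is \textit{active} if $u_i\neq v_i$, in which case $p_i = u_iv_i\in F$. The sequence $u_1, v_1, u_2, v_2, u_3, v_3, u_1$, with consecutive repetitions suppressed, is a closed walk $W$ in $G + F$ of length at most six. Its steps are $e_1, e_2, e_3$ and the active pieces.

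  If no piece is active, then $W$ is a triangle in $G + F$, contrary to the hypotheses. Hence, by symmetry, we may assume that $p_1$ is the latest active piece in the order on $F$.

  We claim that $W$ traverses $p_1$ exactly once. The pieces $p_2$ and $p_3$ differ from $p_1$, and so do $e_1$ and $e_3$, because they precede $p_1$. Suppose that $e_2 = p_1$. Then $p_1$ precedes $p_2$, so by the choice of $p_1$, the piece $p_2$ is not active. Thus $u_2 = v_2 \in e_2 = p_1$. Now both ends of $e_1 = v_1u_2$ lie in $p_1$, so $e_1 = p_1$, which we have excluded. This proves the claim.

  Therefore the rest of $W$ contains a path of length at most five that joins the ends of $p_1$ and does not use the edge $p_1$. So $p_1$ lies on a cycle of length at most six, a contradiction.
\end{proof}

\section{Summing over supports}\label{support section}

In this section, we express $Z_{G * F}$ as a sum over the independent sets of $G$. The \textit{support} of a set of pieces is their union.

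\begin{definition}
  For an independent set $S$ of $G$, let $P_S(x) = \sum_J x^{|J|}$, where the sum is over all independent sets $J$ of $G * F$ with support exactly $S$.
\end{definition}

No piece contains both ends of an edge of $G$, and every edge of $G$ precedes every piece. Hence the support of an independent set of $G * F$ is independent in $G$, and
\begin{equation}\label{support sum}
  Z_{G * F}(x) = \sum_{S\text{ independent in }G} P_S(x).
\end{equation}

\begin{lemma}\label{recursion lemma}
  Let $S$ be an independent set of $G$. If no member of $F$ is contained in $S$, then $P_S(x) = x^{|S|}$. Otherwise, if $ab$ is the earliest member of $F$ contained in $S$, then
  \begin{equation*}
    P_S(x) = x\left(P_{S\setminus\{a\}}(x) + P_{S\setminus\{b\}}(x) + P_{S\setminus\{a,b\}}(x)\right).
  \end{equation*}
\end{lemma}
\begin{proof}
  In the first case, the pieces contained in $S$ are singletons and are pairwise non-adjacent, so exactly one independent set has support $S$, and it has size $|S|$.

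  In the second case, let $e = ab$. No edge of $G + F$ with both ends in $S$ precedes $e$, so the piece $e$ is adjacent to no piece contained in $S$. On the other hand, the edge $e$ precedes every other piece contained in $S$. Thus, among these other pieces, each one containing $a$ is adjacent to each one containing $b$, and none contains both.

  It follows that if $J$ is independent with support $S$, then the support of $J\setminus\{e\}$ does not contain both $a$ and $b$. Hence $e\in J$, and the support of $J\setminus\{e\}$ is $S\setminus\{a\}$, $S\setminus\{b\}$, or $S\setminus\{a,b\}$. Conversely, an independent set with one of these three supports does not contain $e$, and adding $e$ to it gives an independent set with support $S$. The formula follows.
\end{proof}

For $x > 0$, let $\varphi(x) = x + \sqrt{x^2 + x}$. This function is chosen so that
\begin{equation}\label{fixed point}
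  \varphi(x)^2 = x\,(2\varphi(x) + 1),
\end{equation}
which means that $\varphi(x)^{|S|}$ satisfies the recursion of Lemma~\ref{recursion lemma}. It differs from $P_S(x)$ only because of the sets at which the recursion stops, and these are independent in $G + F$. We thus obtain the following estimate, whatever the order on $F$.

\begin{lemma}\label{substitution lemma}
  We have $\alpha(G * F) = \alpha(G)$, and for every $x > 0$,
  \begin{equation*}
    \left(\frac{x}{\varphi(x)}\right)^{\alpha(G + F)} Z_G(\varphi(x)) \leq Z_{G * F}(x) \leq Z_G(\varphi(x)).
  \end{equation*}
\end{lemma}
\begin{proof}
  By Lemma~\ref{recursion lemma} and induction, $P_S$ has degree $|S|$. By~\eqref{support sum}, $Z_{G * F}$ therefore has degree $\alpha(G)$, which is the first assertion.

  Let $y = \varphi(x)$ and $c = (x/y)^{\alpha(G + F)}$. By~\eqref{support sum}, it suffices to show that
  \begin{equation*}
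    c\,y^{|S|} \leq P_S(x) \leq y^{|S|}
  \end{equation*}
  for every independent set $S$ of $G$, which we do by induction on $|S|$. If $S$ contains no member of $F$, then $|S|\leq\alpha(G + F)$ and $P_S(x) = (x/y)^{|S|}y^{|S|}$, so both inequalities hold since $x < y$. Otherwise they follow from Lemma~\ref{recursion lemma} and the induction hypothesis, because $x(2y^{|S| - 1} + y^{|S| - 2}) = y^{|S|}$ by~\eqref{fixed point}.
\end{proof}

\section{Linking copies of a graph}\label{linking section}

In this section, we add edges between many copies of a graph so that no short cycle is created while large sets are joined by an edge. The argument combines two standard tools: random lifts~\cite{AL02}, and edge switches in the manner of Erd\H os and Sachs~\cite{ES63}.

For a graph $H$, let $mH$ denote the disjoint union of $m$ copies of $H$. For $v\in V(H)$, let $V_v$ be the set of the $m$ copies of $v$, which we call a \textit{class}.

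\begin{lemma}\label{linking lemma}
  Let $H$ be a graph, let $M$ be a loopless multigraph on $V(H)$, let $0 < \eta \leq 1$, and let $g\geq 3$. For all sufficiently large $m$, there is a set $F$ of non-edges of $mH$ such that
  \begin{enumerate}
  \item[(i)] $F$ is a disjoint union of matchings, consisting of one perfect matching between $V_u$ and $V_v$ for each edge $uv$ of $M$,
  \item[(ii)] no cycle of length at most $g$ in $mH + F$ contains an edge of $F$, and
  \item[(iii)] if $M$ has at least $8/\eta^2$ edges between $u$ and $v$, then $F$ has an edge between any two sets $X\subseteq V_u$ and $Y\subseteq V_v$ of size at least $\eta m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each edge $uv$ of $M$, independently choose a uniformly random perfect matching between $V_u$ and $V_v$, and add these matchings to $mH$. We regard the result as a multigraph, in which two parallel edges form a cycle of length two. Call a cycle \textit{bad} if it has length at most $g$ and contains a matching edge. Implied constants below depend only on $H$, $M$, and $g$.

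  Let $k = \lceil\eta m/2\rceil$. A random perfect matching between two classes has no edge between given $k$-subsets of them with probability at most $(1 - k/m)^k \leq e^{-\eta^2m/4}$. Hence the probability that some pair $u,v$ as in (iii) has $k$-subsets of $V_u$ and $V_v$ with no matching edge between them is at most $|V(H)|^2\,4^me^{-2m} = o(1)$.

  Deleting the matching edges from a bad cycle with $j\geq 1$ matching edges leaves $j$ paths, possibly trivial, each within one copy of $H$. So there are $O(m^j)$ possibilities for such a cycle, including the choice of the matching that supplies each of these $j$ edges. Each possibility occurs with probability at most $(m - g)^{-j}$. The expected number of bad cycles is therefore $O(1)$. By Markov's inequality, for large $m$ we can fix matchings with at most $\sqrt m$ bad cycles such that for all $u,v$ as in (iii), any two $k$-subsets of $V_u$ and $V_v$ are joined by a matching edge.

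  We now remove the bad cycles. Let $xy$ be a matching edge on a bad cycle. The maximum degree is $O(1)$ and at most $g\sqrt m$ edges lie on bad cycles. So the same matching has an edge $x'y'$, with $x'$ in the class of $x$, such that $x'y'$ lies on no bad cycle and $\{x',y'\}$ is at distance greater than $g$ from $\{x,y\}$. Replace $xy$ and $x'y'$ by $xy'$ and $x'y$.

  We claim that no bad cycle contains a new edge. If a bad cycle contains exactly one new edge, then the rest of it is a path of length less than $g$ from $\{x,y\}$ to $\{x',y'\}$ in the old multigraph, which is impossible. If it contains both, then deleting them leaves two paths, and by the distance condition one of these joins $x'$ to $y'$. Together with the old edge $x'y'$, this path forms a bad cycle of the old multigraph, contrary to the choice of $x'y'$. This proves the claim.

  Thus each switch decreases the number of bad cycles, and after at most $\sqrt m$ switches none remain. In particular, there are no parallel edges, and the resulting set $F$ of matching edges satisfies (i) and (ii). Finally, let $X$ and $Y$ be as in (iii). At most $2\sqrt m$ of the original edges were removed, so for large $m$, at least $k$ vertices of $X$ are incident with none of them. An original matching edge joins one of these vertices to $Y$, and this edge is in $F$, as required.
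\end{proof}

\section{Proofs of Theorems~\ref{main thm} and~\ref{regular thm}}\label{proof section}

For a graph $G$ and $t\in\mathbb R$, let
\begin{equation*}
  f_G(t) = \frac{\ln Z_G(e^t)}{\alpha(G)}.
\end{equation*}
Then $f_G'(\ln\lambda) = 1/\rho_\lambda(G)$. Moreover, $f_G$ is convex, since $\alpha(G)f_G''(t)$ is the variance of $|I|$ at fugacity $e^t$. The following claim lets us pass from estimates of $f_G$ to estimates of its derivative.

\begin{claim}\label{convexity claim}
  Let $\lambda, \eps > 0$, and let $f:\mathbb R\to\mathbb R$ be differentiable with $f'(\ln\lambda) > 0$. There is $\delta > 0$ such that every graph $G$ with $|f_G - f|\leq\delta$ on $[\ln\lambda - 1, \ln\lambda]$ satisfies $\rho_\lambda(G) < 1/f'(\ln\lambda) + \eps$.
\end{claim}
\begin{proof}
  Let $t = \ln\lambda$, and choose $0 < \gamma < f'(t)$ with $1/(f'(t) - \gamma) < 1/f'(t) + \eps$. Choose $s\in(0,1]$ with $(f(t) - f(t - s))/s \geq f'(t) - \gamma/2$, and let $\delta = \gamma s/4$. By the convexity of $f_G$,
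  \begin{equation*}
    \frac{1}{\rho_\lambda(G)} = f_G'(t) \geq \frac{f_G(t) - f_G(t - s)}{s} \geq \frac{f(t) - f(t - s) - 2\delta}{s} \geq f'(t) - \gamma.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main thm}]
  Let $f(t) = \ln Z_H(\varphi(e^t))/\alpha(H)$. Since $\varphi(x) = \sqrt x\,(\sqrt x + \sqrt{1 + x})$ and $\mu = \varphi(\lambda)$, we have
  \begin{equation*}
    \frac{\lambda\varphi'(\lambda)}{\varphi(\lambda)} = \frac12\left(1 + \sqrt{\frac{\lambda}{1 + \lambda}}\right) = \frac{1 + \mu}{2 + 2\lambda},
    \qquad\text{so}\qquad
    f'(\ln\lambda) = \frac{1 + \mu}{2 + 2\lambda}\cdot\frac{1}{\rho_\mu(H)}.
  \end{equation*}
  By Claim~\ref{convexity claim}, it suffices to find triangle-free graphs $G$ for which $f_G$ is arbitrarily close to $f$, uniformly on $[\ln\lambda - 1,\ln\lambda]$.

  Let $k$ be a positive integer, let $H' = kH$, and let $\eta = 1/|V(H')|$. Let $M$ have $\lceil 8/\eta^2\rceil$ edges between every two distinct vertices of $H'$. Apply Lemma~\ref{linking lemma} to $H'$ and $M$ with $g = 6$ to obtain $m$ and $F$, order $F$ arbitrarily, and let
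  \begin{equation*}
    G = (mH') * F.
  \end{equation*}
  By (ii) and Lemma~\ref{triangle-free lemma}, $G$ is triangle-free. By (iii), an independent set of $mH' + F$ meets at most one class in $\eta m$ or more vertices. Hence
  \begin{equation*}
    \alpha(mH' + F) \leq m + |V(H')|\,\eta m = 2m.
  \end{equation*}
  Since $Z_{mH'} = Z_H^{km}$, Lemma~\ref{substitution lemma} gives $\alpha(G) = km\,\alpha(H)$ and
  \begin{equation*}
    f(t) - \frac{2}{k\,\alpha(H)}\ln\frac{\varphi(e^t)}{e^t} \leq f_G(t) \leq f(t)
  \end{equation*}
  for every $t$. The result follows by taking $k$ sufficiently large.
\end{proof}

For Theorem~\ref{regular thm}, we use a bipartite graph to confine independent sets almost entirely to one of two sides. The factor $K_{m,m}$ plays a similar role in the example of~\cite{Z26}.

\begin{proof}[Proof of Theorem~\ref{regular thm}]
  Let $h = |V(H)|$, let $\eta\in(0,1)$ be sufficiently small in terms of $H$, $\lambda$, and $\eps$, and let $D = \lceil 8/\eta^2\rceil$. Let $d_0 = hD + \Delta(H)$, where $\Delta(H)$ is the maximum degree of $H$, and fix $d\geq d_0$ and $g \geq 3$.

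  Let $H'$ consist of two disjoint copies of $H$, and write $v_1$ and $v_2$ for the two copies of $v\in V(H)$. Let $M$ have $D$ edges between $u_1$ and $v_2$ whenever $u\neq v$, and
  \begin{equation*}
    d - d_H(v) - (h - 1)D \geq D
  \end{equation*}
  edges between $v_1$ and $v_2$, with no other edges. Apply Lemma~\ref{linking lemma} to $H'$ and $M$ to obtain $m\geq 1/\eta$ and $F$, and let $G = mH' + F$. By (i), $G$ is $d$-regular, and by (ii), its girth is at least $\min\{g,\operatorname{girth}(H)\}$.

  For $i\in\{1,2\}$, let $A_i$ be the union of the classes $V_{v_i}$ over $v\in V(H)$. By (i), each $A_i$ induces a copy of $mH$. By (iii), no independent set has $\eta m$ or more vertices both in a class in $A_1$ and in a class in $A_2$. So every independent set has at most $\eta hm$ vertices in one of $A_1$ and $A_2$. Each $A_i$ has at most $(e/\eta)^{\eta hm}$ subsets of at most this size. Therefore
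  \begin{equation*}
    m\,\alpha(H) \leq \alpha(G) \leq m\,\alpha(H) + \eta hm,
  \end{equation*}
  and for every $x > 0$,
  \begin{equation*}
    Z_H(x)^m \leq Z_G(x) \leq 2\,Z_H(x)^m\left(\frac{e(1 + x)}{\eta}\right)^{\eta hm}.
  \end{equation*}
  Since $m \geq 1/\eta$, it follows that
  \begin{equation*}
    0\leq\frac{\alpha(G)}{m} - \alpha(H)\leq\eta h
    \qquad\text{and}\qquad
    0 \leq \frac{\ln Z_G(x)}{m} - \ln Z_H(x) \leq \eta + \eta h\ln\frac{e(1 + x)}{\eta}.
  \end{equation*}
  These error terms do not depend on $d$ or $g$, and they tend to zero with $\eta$, uniformly for $x\in[\lambda/e,\lambda]$. Thus, by the choice of $\eta$ and Claim~\ref{convexity claim} with $f = f_H$, we have $\rho_\lambda(G) < \rho_\lambda(H) + \eps$.

  Finally, both $\alpha(G)$ and $\avg_G(\lambda)$ are sums over the components of $G$. Hence some component has ratio at most $\rho_\lambda(G)$, and this component is the required graph.
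\end{proof}

\appendix
\section{Cohen--Macaulay graphs}\label{cm section}

We use two standard facts, for which see~\cite[Chapter~II]{St96}. First, every simplicial complex homeomorphic to a sphere is Cohen--Macaulay. Second, the $h$-vector of a Cohen--Macaulay complex is nonnegative. For a Cohen--Macaulay graph $G$ with $\alpha = \alpha(G)$, the second fact says that
\begin{equation}\label{h-vector}
  Z_G(x) = \sum_{i = 0}^{\alpha} h_i\,x^i(1 + x)^{\alpha - i} \qquad\text{with } h_0,\dots,h_\alpha\geq 0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cm thm}]
  For the lower bound, let $G$ be triangle-free and Cohen--Macaulay, let $\alpha = \alpha(G)$, and let $Q(y) = \sum_{j=0}^\alpha h_{\alpha - j}y^j$. By~\eqref{h-vector}, $Z_G(x) = x^\alpha Q(1 + 1/x)$. So $G$ has $Q(1)$ independent sets of size $\alpha$ and $Q'(1)$ of size $\alpha - 1$. The vertices that can be added to an independent set of size $\alpha - 1$ form a clique, so there are at most two of them. Double counting gives $\alpha Q(1)\leq 2Q'(1)$.

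  Since $Q$ has nonnegative coefficients, $yQ'(y)/Q(y)$ is nondecreasing for $y > 0$. With $y = 1 + 1/\lambda$, we therefore have
  \begin{equation*}
    \avg_G(\lambda) = \alpha - \frac{1}{1 + \lambda}\cdot\frac{yQ'(y)}{Q(y)} \leq \alpha - \frac{1}{1 + \lambda}\cdot\frac{Q'(1)}{Q(1)} \leq \frac{1 + 2\lambda}{2 + 2\lambda}\,\alpha,
  \end{equation*}
  as required.

  For the upper bound, it suffices to show that the independence complexes of the graphs in the proof of Theorem~\ref{log thm} are spheres. These graphs are obtained from $K_2$ by taking disjoint unions and ordered subdivisions. The independence complex of $K_2$ is a $0$-dimensional sphere. A disjoint union of graphs corresponds to a join of complexes, and a join of spheres is a sphere.

  It remains to show that $G$ and $G * F$ have homeomorphic independence complexes. This is clear if $F = \varnothing$. Otherwise, let $e = ab$ be the latest member of $F$, and let $F' = F\setminus\{e\}$. The edge $e$ precedes only singletons, and every edge of $G + F'$ precedes the pieces $e$, $\{a\}$, and $\{b\}$. Hence $G * F$ is obtained from $G * F'$ by joining the non-adjacent vertices $\{a\}$ and $\{b\}$ and adding a vertex $e$ whose neighborhood is the union of their neighborhoods in $G * F'$. In the independence complex, this replaces each face containing both $\{a\}$ and $\{b\}$ by the two faces in which $e$ is substituted for one of them, together with their subsets. That is the stellar subdivision of an edge, which preserves the homeomorphism type. The result follows by induction on $|F|$.
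\end{proof}

\begin{thebibliography}{10}

\bibitem{A12}
N.~Aisbett.
\newblock Gamma-vectors of edge subdivisions of the boundary of the cross polytope.
\newblock {\em arXiv:1209.1789}, 2012.

\bibitem{AKS80}
M.~Ajtai, J.~Koml\'os, and E.~Szemer\'edi.
\newblock A note on {R}amsey numbers.
\newblock {\em J. Combin. Theory Ser. A}, 29(3):354--360, 1980.

\bibitem{AL02}
A.~Amit and N.~Linial.
\newblock Random graph coverings {I}: General theory and graph connectivity.
\newblock {\em Combinatorica}, 22(1):1--18, 2002.

\bibitem{BDHKY25}
M.~Bayer, R.~Danner, T.~Holleben, M.~Kramer, and Y.~Yang.
\newblock Planar ternary graphs, flag spheres, and {D}elannoy polynomials.
\newblock {\em arXiv:2509.21705}, 2025.

\bibitem{DJPR18}
E.~Davies, M.~Jenssen, W.~Perkins, and B.~Roberts.
\newblock On the average size of independent sets in triangle-free graphs.
\newblock {\em Proc. Amer. Math. Soc.}, 146(1):111--124, 2018.

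\bibitem{DK25}
E.~Davies and R.~J. Kang.
\newblock The hard-core model in graph theory.
\newblock {\em arXiv:2501.03379}, 2025.

\bibitem{ES63}
P.~Erd\H os and H.~Sachs.
\newblock Regul\"are {G}raphen gegebener {T}aillenweite mit minimaler {K}notenzahl.
\newblock {\em Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12:251--257, 1963.

\bibitem{G05}
\'S.~R. Gal.
\newblock Real root conjecture fails for five- and higher-dimensional spheres.
\newblock {\em Discrete Comput. Geom.}, 34(2):269--284, 2005.

\bibitem{HHKP25}
Z.~Hefty, P.~Horn, D.~King, and F.~Pfender.
\newblock Improving {$R(3,k)$} in just two bites.
\newblock {\em arXiv:2510.19718}, 2025.

\bibitem{M26}
R.~Morris.
\newblock Some recent results in {R}amsey theory.
\newblock {\em arXiv:2601.05221}, 2026.

\bibitem{Sh83}
J.~B. Shearer.
\newblock A note on the independence number of triangle-free graphs.
\newblock {\em Discrete Math.}, 46(1):83--87, 1983.

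\bibitem{St96}
R.~P. Stanley.
\newblock {\em Combinatorics and Commutative Algebra}.
\newblock Birkh\"auser, Boston, second edition, 1996.

\bibitem{Z26}
Z.~Zheng et al.
\newblock The problem is the problem: Towards scalable mathematical discovery.
\newblock Preprint, 2026. Cited from memory.

\end{thebibliography}
\end{document}
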